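\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=29mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title[Volume bounds for log Calabi--Yau surfaces]
{A short proof of the polynomial volume bound\protect\\
for log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
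\begin{abstract}
Let $(X,B)$ be a complex projective $\varepsilon$-log canonical surface
pair with $-(K_X+B)$ nef. We give a short proof that every integral nef
and big Weil divisor on $X$ has volume at least $10^{-7}\varepsilon^9$.
This contains Bie's polynomial volume bound for log Calabi--Yau surfaces,
together with all its variants. The proof uses no lower bound for
anticanonical volumes, no complements and no genus-one fibrations.
A supplementary argument lowers the exponent to its optimal value,
seven, in every Picard number.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

On a singular surface, the self-intersection of a nef and big Weil
divisor is a positive rational number whose denominator may involve
every singular point. Clearing all local denominators at once is
therefore an expensive way to bound it from below. We show that, on a
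log Calabi--Yau surface, the largest single denominator already controls
the volume.

Fix $0<\eps\le1$. Our standing hypothesis is the following.
\begin{equation}\label{setting}\tag{$*$}
\parbox{.84\textwidth}{$(X,B)$ is a projective $\eps$-lc surface pair,
$B\ge0$ is an $\R$-divisor, $-(K_X+B)$ is nef, and $H$ is an integral
nef and big Weil divisor on $X$.}
\end{equation}
It covers log Calabi--Yau pairs with rational or real boundary, weak
Fano surfaces, and log weak Fano pairs.

\subsection{Main results}
The main theorem of Bie's paper \cite[Theorem 1.4]{Bie} states that
$H^2\ge c\,\eps^9/(1+\log_2(1/\eps))$ for each of the classes just
listed, with an explicit constant $c>0$. We prove it in the following
stronger form.

\begin{theorem}[Polynomial volume bound]\label{main}
Under \eqref{setting}, we have $H^2\ge10^{-7}\eps^9$.
\end{theorem}

The proof occupies Sections~\ref{det-sec} and \ref{volume-sec}. A further
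step, which is not needed for Theorem~\ref{main}, answers the first
question of \cite[Section 10.4]{Bie}.

\begin{theorem}[Sharp seventh-order bound]\label{sharp}
Under \eqref{setting}, we have $H^2\ge10^{-24}\eps^7$.
\end{theorem}

We also recover the cubic threshold bound of \cite[Theorem 1.3]{Bie},
with $240$ in place of $18$ (Remark~\ref{threshold}). We do not reprove
the separate rank-one anticanonical estimate
\cite[Theorem 1.1]{Bie}, nor the numerical constants in
\cite[Theorem 1.2]{Bie}.

\subsection{Ideas of the proofs}
Let $D_p$ be the determinant of the minimal resolution of a singular
point $p\in X$, and put
\[
 R=\max\bigl(\{2\}\cup\{D_p:p\in\Sing X\}\bigr).
\]
Table~\ref{steps} lists the three steps that prove Theorem~\ref{main}.
None of them depends on the Picard number, on the number of singular
points, or on the Iitaka dimension of $-K_X$.

\begin{table}[htbp]
\centering\small
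\caption{The proof of Theorem~\ref{main}.}\label{steps}
\begin{tabular}{@{}lll@{}}
\toprule
Statement & Method & Place\\\midrule
$R\le80\eps^{-3}$ & Chains of $(-2)$-curves are short
 & Proposition~\ref{det}\\
$|mH|\ne\varnothing$ for some $0<m<3R$ & One test function in
 Riemann--Roch & Proposition~\ref{nonvanishing}\\
$H^2\ge1/(18R^3)$ & Adjunction on one curve
 & Proposition~\ref{cube}\\
\bottomrule
\end{tabular}
\end{table}

For Theorem~\ref{sharp}, the third step suffices unless $R$ is much
larger than $\eps^{-2}$. In that case orbifold Riemann--Roch produces
many plurianticanonical sections, and these force $H^2$ to be large.

\subsection{Earlier work and organisation}
The proof in \cite{Bie} has three branches, according to the Iitaka
dimension of $-K_X$. The big case combines a threshold theorem with the
anticanonical volume bound of \cite{Fano}, which rests on complements
and on the effective boundedness of exceptional Fano surfaces. The other
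two cases use Halphen surfaces, Kodaira's list of fibres and canonical
covers. The current version of \cite{Fano} gives a quadratic
anticanonical bound, with which the same argument yields order $\eps^8$.
Our proofs assume no result of either paper.

Several ingredients have precedents. A cubic bound for $D_p$ on rational
log Calabi--Yau surfaces appears in \cite[Proposition 2.4]{Bie}, where
it comes from the weighted fibre estimate of \cite{Fano}.
Lemma~\ref{chain} replaces that estimate. Bounding blow-ups through the
self-intersection of part of the boundary goes back to Alexeev and Mori
\cite{AM}. The two determinant identities that we reprove in
Proposition~\ref{det} are those of \cite[Section 2]{Fano}.
Periodicity in Riemann--Roch is exploited in
\cite[Proposition 5.1]{Bie}, with a bound in terms of the \emph{sum} of
the periods. We obtain their \emph{maximum} by using a test function with
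prescribed signs and compact Fourier support, in the tradition of
Beurling--Selberg \cite{Vaaler} and Cohn--Elkies \cite{CE}. Counting
singular points on a curve by adjunction is standard, and is applied to
the components of a complement in \cite[Sections 2 and 4]{Fano}. The
estimate for moving curves in Lemma~\ref{sections} is a variant of
\cite[Lemma 9.2]{Bie}.

Section~\ref{prelim-sec} recalls standard facts.
Section~\ref{det-sec} bounds $R$, and Section~\ref{volume-sec} completes
the proof of Theorem~\ref{main}. Theorem~\ref{sharp} is proved in
Section~\ref{sharp-sec}, and Section~\ref{examples-sec} discusses
optimality.

\section{Preliminaries}\label{prelim-sec}

\subsection{Conventions and standard results}
A pair is $\eps$-lc when all its log discrepancies are at least $\eps$.
Curves are irreducible and reduced. We use the classification of smooth
surfaces \cite{BHPV} and the cone and contraction theorems
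\cite[Theorem 3.7]{KM}. Let $X$ be a projective klt surface and $W$ an
integral Weil divisor on it. We write $h^i(W)$ and $\chi(W)$ for the
invariants of $\mathcal O_X(W)$.

\smallskip\noindent\emph{Singularities} \cite{Brieskorn},
\cite[Chapter 4]{KM}.
Each singular point $p$ is analytically $\C^2/G_p$, where
$G_p\subset\mathrm{GL}_2(\C)$ is finite and acts freely off the origin.
Its minimal resolution is a chain, or a fork with three arms, of smooth
rational curves $E_i$ with $E_i^2\le-2$. The arm determinants of a fork
are $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The number
$D_p=\det(-E_i\cdot E_j)$ is the order of the abelianisation of $G_p$,
and $D_pW$ is Cartier at $p$.

\smallskip\noindent\emph{Vanishing and duality}
\cite[Theorem 1-2-5, Remark 1-2-6]{KMM}, \cite[Theorem 5.71]{KM}.
If $(X,\Delta)$ is klt and $W-(K_X+\Delta)$ is nef and big, then
$\chi(W)=h^0(W)$. A real boundary reduces to a rational one by Kodaira's
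lemma and perturbation. For every $W$ we have
$h^i(W)=h^{2-i}(K_X-W)$.

\smallskip\noindent\emph{Riemann--Roch} \cite{Blache}. We have
\begin{equation}\label{RR}
 \chi(W)=\chi(\mathcal O_X)+\tfrac12W\cdot(W-K_X)
          +\sum_{p\in\Sing X}c_p(W),
\end{equation}
where $c_p(W)$ depends only on $W$ modulo divisors Cartier at $p$.

\smallskip\noindent\emph{Adjunction} \cite[Section 4.1]{Kollar}.
On the normalisation $\widetilde C$ of a curve $C\subset X$,
\begin{equation}\label{different}
 (K_X+C)|_{\widetilde C}=K_{\widetilde C}+\Diff,\qquad \Diff\ge0,\qquad
 \operatorname{coeff}_x\Diff\ge1-\frac1{D_p}
\end{equation}
for each $x\in\widetilde C$ above a singular point $p$. To see the last
inequality, lift $C$ to $\C^2$. There the different is the conductor,
with an integer coefficient $\delta\ge0$ on a branch above $x$. The
coefficient at $x$ is $1+(\delta-1)/d$, where $d$ is the order of the
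stabiliser of that branch. If $\delta=0$, the lifted curve is smooth,
so $d=|G_p|\ge D_p$.

\smallskip
Finally, if $B\ge0$, $-(K_X+B)$ is nef, and $C$ has coefficient $b$ in
$B$, then $(B-bC)\cdot C\ge0$ gives
\begin{equation}\label{curve}
 (K_X+C)\cdot C\le(1-b)C^2.
\end{equation}

\subsection{Poisson summation}
Let $\psi$ be an entire function of exponential type at most $2\pi\eta$,
with $\psi(x)=O(x^{-2})$ on $\R$. By the Paley--Wiener theorem, the
continuous function $\widehat\psi(\xi)=\int_\R\psi(x)e^{-2\pi ix\xi}dx$
vanishes for $|\xi|\ge\eta$. For $a\in\R$ and $r>0$, Poisson's formula
reads
\begin{equation}\label{poisson}
 r\sum_{k\in\Z}\psi(a+kr)=\sum_{j\in\Z}\widehat\psi(j/r)e^{2\pi ija/r};
\end{equation}
see \cite[Chapters III and VII]{SW}. When $r\le1/\eta$, the right side
is just $\int_\R\psi$.

\section{Chains of \texorpdfstring{$(-2)$}{(-2)}-curves and local
determinants}\label{det-sec}

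\subsection{A linear bound for chains}
We show that a long chain arises from successive blow-ups of a smooth
point at which the boundary has average multiplicity at least one.
Blowing it down then makes part of the boundary too positive.

\begin{lemma}\label{chain}
Let $S$ be a smooth projective surface with $-K_S\equiv\Theta+M$, where
$\Theta$ has coefficients in $[0,1-\eps]$ and $M$ is a nef $\R$-divisor.
If $S$ contains a chain $E_1,\dots,E_{n-1}$ of $(-2)$-curves, then
$n\le20/\eps$.
\end{lemma}
\begin{proof}
The hypotheses survive the contraction of a $(-1)$-curve disjoint from
the chain, so we may assume that there is no such curve. We may also
assume $n>20$. Then $\rho(S)>20$, so $K_S\not\equiv0$. As $-K_S$ is
pseudo-effective, $K_S$ is not, and $S$ is birationally ruled. By
\eqref{curve}, a curve $C$ of negative square satisfies
$-2\le(K_S+C)\cdot C\le\eps C^2$. Hence
\begin{equation}\label{negative}
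 C^2\ge-2/\eps\quad\text{for every curve }C\subset S.
\end{equation}

\emph{Blowing down the chain.}
Let $S\to Z$ be the crepant contraction of the chain to a point $z$.
Then $K_Z$ is not nef, and $K_Z^2=K_S^2\le10-\rho(S)<0$. Thus $Z$ has a
$K_Z$-negative extremal contraction onto a surface or a curve. Choose a
contracted curve, passing through $z$ in the second case, and let
$E_n\subset S$ be its strict transform. Then $K_S\cdot E_n<0$ and
$E_n^2<0$. So $E_n$ is a $(-1)$-curve, and it must meet the chain. Its
image on $Z$ has nonpositive square, so the intersection form on the
span of $E_1,\dots,E_n$ is negative semidefinite.

The inequality $(E_1+\dots+E_n)^2\le0$ shows that $E_n$ meets exactly one
curve $E_i$ of the chain, with $E_n\cdot E_i=1$. If $E_i$ were not an
end, we could arrange $2\le i\le n-3$ by reversing the chain, and then
\[
 (6E_n+3E_{i-1}+6E_i+4E_{i+1}+2E_{i+2})^2=6>0.
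\]
We may therefore take $i=n-1$. Contracting $E_n,E_{n-1},\dots,E_1$ in
turn gives a morphism $\sigma:S\to S_1$ to a smooth surface. The
divisors $F_i=E_i+\dots+E_n$ satisfy $F_i\cdot F_j=-\delta_{ij}$ and
$K_S\cdot F_i=-1$.

\emph{A divisor of large square.}
Let $e_i$ be the coefficient of $E_i$ in $\Theta$, and set $e_0=0$. Let
$\sum_j\beta_jC_j$ be the part of $\Theta$ formed by the remaining
components that meet $F_1$, and put $\Gamma=M+\sum_j\beta_jC_j$.
Intersecting $-K_S\equiv\Theta+M$ with $F_i$ gives
\[
 h_i:=\Gamma\cdot F_i=1+e_i-e_{i-1}\qquad(1\le i\le n).
\]
Thus $\sum h_i\ge n$, and so $\sum h_i^2\ge n$. Moreover
$\sum\beta_j\le h_1<2$. Since $M$ is nef, \eqref{negative} gives
$\Gamma^2\ge\sum\beta_j^2C_j^2\ge-4/\eps$. Therefore
\begin{equation}\label{large}
 (\sigma_*\Gamma)^2=\Gamma^2+\sum h_i^2\ge n-4/\eps.
\end{equation}

\emph{Comparison with a minimal surface.}
Contract $S_1$ to a surface $S_0$ that is $\PP^2$ or a $\PP^1$-bundle
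over a curve, and let $\Gamma_0$ be the pushforward of $\Gamma$. Then
$\Gamma_0^2\ge(\sigma_*\Gamma)^2$, and both $\Gamma_0$ and
$-K_{S_0}-\Gamma_0$ are pseudo-effective. If $S_0$ has no curve of
negative square, both are nef, and $\Gamma_0^2\le K_{S_0}^2\le9$.
Otherwise the pseudo-effective cone is spanned by a fibre $F$ and a
section $\Sigma$ with $\Sigma^2=-e<0$. Applying \eqref{negative} to the
strict transform of $\Sigma$ gives $e\le2/\eps$. We have
$-K_{S_0}\equiv2\Sigma+(e+2-2g(\Sigma))F$, so
$\Gamma_0\equiv x\Sigma+yF$ with $0\le x\le2$ and $y\le e+2$. Hence
\[
 \Gamma_0^2=2xy-ex^2\le ex(2-x)+4x\le e+8.
\]
In both cases $\Gamma_0^2\le2/\eps+8$, and \eqref{large} gives
$n\le6/\eps+8\le20/\eps$.
\end{proof}

\subsection{The cubic determinant bound}
\begin{proposition}\label{det}
Under \eqref{setting}, we have $R\le80\eps^{-3}$.
\end{proposition}
\begin{proof}
On the minimal resolution $\pi:S\to X$, write
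$K_S+\Theta=\pi^*(K_X+B)=-M$. The coefficients of $\Theta$ lie in
$[0,1-\eps]$, so Lemma~\ref{chain} applies to $S$.

Fix a singular point $p$. Let $E_i$ be the curves above it, with
$b_i=-E_i^2$, and let $\alpha_i\in[\eps,1]$ be their log discrepancies
with respect to $(X,0)$. If $v_i$ is the number of neighbours of $E_i$,
adjunction gives
\begin{equation}\label{discrepancy}
 b_i\alpha_i-\sum_{j\text{ adjacent to }i}\alpha_j=2-v_i.
\end{equation}
For a fork with centre $E_0$ and arm determinants $d_1,d_2,d_3$,
Cramer's rule yields
\[
 D_p\alpha_0=d_1d_2+d_1d_3+d_2d_3-d_1d_2d_3\in\{1,2,3,4\},
\]
so $D_p\le4/\eps$.

For a chain $E_1,\dots,E_s$, put $\alpha_0=\alpha_{s+1}=1$. Then
\eqref{discrepancy} reads $\alpha_{i+1}=b_i\alpha_i-\alpha_{i-1}$. The
solution of the same recurrence with $l_0=0$ and $l_1=1$ has
$l_{s+1}=D_p$, and $l_{i+1}\alpha_i-l_i\alpha_{i+1}=1$ by induction.
Dividing by $\alpha_i\alpha_{i+1}$ and summing, we get
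\begin{equation}\label{chain-sum}
 D_p=\sum_{i=0}^s\frac1{\alpha_i\alpha_{i+1}}.
\end{equation}
The sequence $(\alpha_i)$ is convex, so it is nondecreasing to the right
of a minimal term $\alpha_j$. If $i>j$ and $b_i\ge3$, then
$\alpha_{i+1}\ge2\alpha_i$. By Lemma~\ref{chain}, any
$N=\lfloor20/\eps\rfloor$ consecutive curves include one with $b_i\ge3$.
Hence $\alpha_{j+k+1}\ge2^{\lfloor k/N\rfloor}\eps$ for $0\le k\le s-j$.
The terms of \eqref{chain-sum} with $i\ge j$ thus total at most
$\eps^{-2}\sum_{k\ge0}2^{-\lfloor k/N\rfloor}=2N\eps^{-2}$. By symmetry,
so do those with $i<j$. Therefore $D_p\le4N\eps^{-2}\le80\eps^{-3}$.
\end{proof}

\section{Non-vanishing and the polynomial volume bound}\label{volume-sec}

\subsection{Non-vanishing in terms of the largest period}
\begin{lemma}\label{test}
Let $R\ge2$ be an integer. Let $f:\Z\to\R$ be the sum of a polynomial of
degree at most two and finitely many periodic functions, each of period
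at most $R$. Suppose that $f(m)\ge0$ for $m\ne0$, and that $f(m)>0$ for
all large $m$. Then $f(m)>0$ for some $0<m<3R$.
\end{lemma}
\begin{proof}
The function
\[
 \phi(x)=\frac{\sin^2(\pi x/R)}{x(x-R)(x-2R)(x-3R)}
\]
is entire of exponential type $2\pi/R$, is $O(x^{-4})$ on $\R$, and
vanishes at every point of $R\Z$. Let $P$ be a polynomial of degree at
most two. By \eqref{poisson},
\[
 r\sum_{m\equiv a\ (\mathrm{mod}\ r)}P(m)\phi(m)=\int_\R P\phi
 \qquad(a,r\in\Z,\ 1\le r\le R).
\]
The choice $a=0$, $r=R$ shows that the integral is zero. Hence all these
sums vanish, and by linearity
\[
 \sum_{m\in\Z}f(m)\phi(m)=0.
\]
The terms with $m\le0$ or $m\ge3R$ are nonnegative, and some are
positive. So some term with $0<m<3R$ is nonzero.
\end{proof}

\begin{proposition}\label{nonvanishing}
Under \eqref{setting}, there are integers $0<m,m'<3R$ such that
$|mH|\ne\varnothing$ and $|K_X+m'H|\ne\varnothing$.
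\end{proposition}
\begin{proof}
Put $f(m)=\chi(mH)$. By \eqref{RR}, this is a quadratic polynomial with
leading coefficient $H^2/2>0$, plus functions of periods $D_p\le R$. For
$m\ge1$, vanishing and duality give
\[
 f(m)=h^0(mH),\qquad f(-m)=\chi(K_X+mH)=h^0(K_X+mH).
\]
Apply Lemma~\ref{test} to $f(m)$ and to $f(-m)$.
\end{proof}

\subsection{Adjunction on one component}
\begin{proposition}\label{cube}
Under \eqref{setting}, we have $H^2\ge1/(18R^3)$.
\end{proposition}
\begin{proof}
Take $W\in|mH|$ with $0<m<3R$. Since $H\cdot W>0$, some component $C$ of
$W$ has $H\cdot C>0$. As $H$ is nef, $3RH^2\ge H\cdot W\ge H\cdot C$. It
therefore suffices to prove $H\cdot C\ge1/(6R^2)$.

If $C^2\ge1/4$, then $C$ is nef, so $mH\cdot C=W\cdot C\ge C^2$. This
gives $H\cdot C\ge1/(12R)\ge1/(6R^2)$.

If $C^2<1/4$, then \eqref{different} and \eqref{curve} give
\[
 \sum_{p\in C\cap\Sing X}\Bigl(1-\frac1{D_p}\Bigr)
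 \le2+(K_X+C)\cdot C<\frac94.
\]
Thus at most two of these points have $D_p\ge4$, and at the others $D_p$
divides $6$. So $IH$ is Cartier near $C$ for some positive integer
$I\le6R^2$, and $IH\cdot C$ is a positive integer.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{det} and \ref{cube} give
\[
 H^2\ge\frac{\eps^9}{18\cdot80^3}\ge10^{-7}\eps^9.\qedhere
\]
\end{proof}

\begin{remark}[The pseudo-effective threshold]\label{threshold}
Let $H$ be integral, nef and big on any projective $\eps$-lc surface
$X$, and put $t=240\eps^{-3}$. Then $K_X+tH$ is pseudo-effective.
Otherwise, run a $(K_X+tH)$-MMP. The pushforwards of $H$ stay nef and
big, so each step is $K$-negative and preserves the $\eps$-lc property.
We reach a Mori fibre space with $K+tH$ negative on the fibres. Over a
curve this is impossible, because a general fibre $F$ has $K\cdot F=-2$
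and $H\cdot F\ge1$. Over a point it contradicts
Propositions~\ref{det} and \ref{nonvanishing}.
\end{remark}

\section{The sharp seventh-order bound}\label{sharp-sec}

\subsection{Additional standard results}
This section uses three more known facts. Let $Y$ be a projective klt
surface. Put $G_q=1$ at smooth points, and
$\eorb(Y)=e(Y)-\sum_q(1-1/|G_q|)$.
\begin{enumerate}
\item[(a)] Orbifold Riemann--Roch \cite{Kawasaki} gives, for $k\in\Z$,
\[
 \chi(-kK_Y)=\frac{k(k+1)}2K_Y^2+\frac{K_Y^2+\eorb(Y)}{12}
 +\sum_q\frac1{|G_q|}\sum_{1\ne g\in G_q}
   \frac{(\det g)^{-k}}{\det(1-g)}.
\]
\item[(b)] If $-K_Y$ is nef, then $\eorb(Y)\ge0$. See
\cite[Corollary 1.8.1]{KMc} for the Fano case, and \cite{HK,IMM} for the
statement in the nef case.
\item[(c)] If $\nu:X\to Y$ is a birational morphism of klt surfaces with
$K_X\le\nu^*K_Y$, then $|G_p|\le|G_{\nu(p)}|$ for all $p\in X$. Indeed,
the normalised volume of $Y$ at $\nu(p)$ is at most that of $X$ at $p$
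\cite[Section 2]{LiuXu}, and the normalised volume of $\C^2/G$ is
$4/|G|$ \cite{LiXu}.
\end{enumerate}

\subsection{Large local groups force sections}
Let $w(u)$ be the multiple of $u^{-4}\sin^4(\pi\eps u/2)$ with
$\int_\R w=1$. Up to a positive factor, $\widehat w$ is the fourfold
convolution of the indicator function of $[-\eps/4,\eps/4]$. It is
therefore nonnegative and vanishes outside $(-\eps,\eps)$. From
$\int_\R x^{-4}\sin^4x\,dx=2\pi/3$ and $\int_\R x^{-2}\sin^4x\,dx=\pi/2$
we get $\int_\R u^2w=3/(\pi\eps)^2$. In particular
$\widehat w(\theta)\ge1-6\theta^2/\eps^2$.

Write $\langle f\rangle=\sum_{u\in\Z+1/2}w(u)f(u)$. By \eqref{poisson},
\begin{equation}\label{averages}
 \langle1\rangle=1,\qquad
 \langle|u|\rangle^2\le\langle u^2\rangle\le\frac1{3\eps^2},\qquad
 \langle e^{-2\pi iu\theta}\rangle=\widehat w(\theta)
 \quad\text{for }|\theta|\le1-\eps.
\end{equation}

\begin{lemma}\label{many}
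Let $Y$ be a projective $\eps$-lc surface with $-K_Y$ nef. For
$u=k+\frac12$, put $\chi_u=\chi(-kK_Y)$. If a local group $G$ of $Y$ has
$|G|\ge960\eps^{-2}$, then
\[
 \langle\chi_u\rangle\ge\frac{\eps^2|G|}{3\cdot10^6}.
\]
\end{lemma}
\begin{proof}
Let $1\ne g\in G_q$ have eigenvalues $e^{2\pi ix_1},e^{2\pi ix_2}$ with
$0<x_1,x_2<1$, and put $\theta_g=x_1+x_2-1$. The quasi-\'etale cover
$\C^2/\langle g\rangle$ of $\C^2/G_q$ is $\eps$-lc, so the toric
discrepancy formula gives $x_1+x_2\ge\eps$. Applying this to $g^{-1}$ as
well, we get $|\theta_g|\le1-\eps$. Since
$\det(1-g)=4\sin(\pi x_1)\sin(\pi x_2)e^{\pi i\theta_g}$, we have
\[
 \frac{(\det g)^{-k}}{\det(1-g)}
 =\frac{e^{-2\pi iu\theta_g}}{|\det(1-g)|}.
\]
Now average (a). By (b) and \eqref{averages}, every term has a
nonnegative average. Hence, for any single $1\ne g\in G$,
\begin{equation}\label{one-term}
 \langle\chi_u\rangle\ge\frac{\widehat w(\theta_g)}{|G|\,|\det(1-g)|}.
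\end{equation}

It remains to choose $g$. The image of $G$ in $\mathrm{PGL}_2(\C)$ has a
cyclic subgroup of index at most $60$. Its preimage $A\subset G$ is
abelian, and we may assume that it is diagonal. The lattice
\[
 \Lambda=\{(x_1,x_2)\in\R^2:\diag(e^{2\pi ix_1},e^{2\pi ix_2})\in A\}
\]
has covolume $1/|A|$. It misses the triangle $x_1,x_2>0$,
$x_1+x_2<\eps$, which contains a disc of radius $\eps/4$. Let
$(x_1,x_2)$ be a shortest nonzero vector of $\Lambda$, of length
$\lambda$. The lattice lines parallel to it are spaced at distance
$d=1/(|A|\lambda)$, and Minkowski's theorem gives $\lambda\le4d/\pi$.
Every point of the plane lies within
$\frac12\sqrt{d^2+\lambda^2}\le d$ of $\Lambda$. Thus $d\ge\eps/4$, and
\[
 \lambda\le\frac{240}{\eps|G|}\le\frac\eps4.
\]
This vector defines an element $g\ne1$. Its coordinates are nonzero
because $G$ acts freely off the origin. They have opposite signs, since
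neither the vector nor its negative lies in the triangle. Hence
$|\theta_g|=|x_1+x_2|\le\eps/4$, and $\widehat w(\theta_g)\ge1/2$. Also
$|\det(1-g)|\le4\pi^2|x_1x_2|\le2\pi^2\lambda^2$. The right side of
\eqref{one-term} is therefore at least $\eps^2|G|/(480\pi)^2$, and
$(480\pi)^2<3\cdot10^6$.
\end{proof}

\subsection{Sections force volume}
\begin{lemma}\label{sections}
Assume \eqref{setting} and put $v=H^2$. If $W$ is an integral Weil
divisor and $tH-W$ is pseudo-effective for some $t\ge1$, then
\[
 h^0(W)\le2+t^2v+t\sqrt{2v/\eps}.
\]
\end{lemma}
\begin{proof}
Suppose $h=h^0(W)\ge2$. Take a resolution $\mu:S\to X$ on which the
moving part $P$ of $\mu^*|W|$ is free. Then $t\mu^*H-P$ is
pseudo-effective. If the image of $S$ in $\PP^{h-1}$ is a surface, its
degree is at least $h-2$, and $t^2v\ge t\mu^*H\cdot P\ge P^2\ge h-2$.

Otherwise $P\equiv aF$, where $a\ge h-1$ and $F$ is a general fibre of
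the Stein factorisation. The curve $C=\mu(F)$ is nef, and $tH-aC$ is
pseudo-effective. If $C$ avoids $\Sing X$, then $H\cdot C$ is a positive
integer, so $a\le tv\le t^2v$.

Suppose that $C$ passes through a singular point $p$. As $F$ is general,
it meets some exceptional curve $E$ above $p$ transversally, at a point
$x$ on no other exceptional curve. Let $\alpha\ge\eps$ be the log
discrepancy of $E$ with respect to $(X,0)$, and let $c>0$ be its
coefficient in $\mu^*C$. Since $D_pC$ is Cartier at $p$, we have
$c\ge1/D_p$. The different of $C$ has coefficient $1-\alpha+c$ at $x$,
so \eqref{different} gives $c\ge\alpha-1/D_p$. Adding the two
inequalities, we find $C^2=\mu^*C\cdot F\ge c\ge\eps/2$. Therefore
$t^2v\ge a^2C^2\ge a^2\eps/2$.
\end{proof}

\subsection{Completion of the seventh-order estimate}
\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $v=H^2$. If $R\le2\cdot10^7\eps^{-2}$, Proposition~\ref{cube} gives
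$v\ge10^{-24}\eps^6$. Assume from now on that $R>2\cdot10^7\eps^{-2}$.

Suppose that a curve $C$ has $K_X\cdot C>0$. Then $B\cdot C<0$, so
$C^2<0$. Thus $C$ spans an extremal ray that is negative for the klt
pair $(X,B+\delta C)$ with $\delta>0$ small, and it can be contracted.
The image pair is $\eps$-lc, because $(K_X+B)\cdot C\le0$, and its log
canonical divisor is again anti-nef. Repeating this, we obtain
$\nu:X\to Y$ such that $Y$ is $\eps$-lc, $-K_Y$ is nef and
$K_X\le\nu^*K_Y$. By (c), some local group of $Y$ has order at least
$R$.

For $k\ge0$ we have $h^0(-kK_Y)\le h^0(-kK_X)$ and
$h^2(-kK_Y)=h^0((k+1)K_Y)\le1$. By Proposition~\ref{nonvanishing},
$K_X+3RH$ is pseudo-effective. For $k\ge1$ we may thus apply
Lemma~\ref{sections} with $W=-kK_X$ and $t=3Rk$. This gives
\[
 \chi_u\le3+9R^2u^2v+3R|u|\sqrt{2v/\eps}
\]
for $u\ge3/2$. The same bound is clear for $u=1/2$, and holds for $u<0$
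because $\chi_{-u}=\chi_u$ by duality. Averaging it and using
\eqref{averages} and Lemma~\ref{many}, we obtain
\[
 10^{-7}\eps^2R\le1+R^2v\,\eps^{-2}+R\sqrt v\,\eps^{-3/2}.
\]
Divide by $\eps^2R>2\cdot10^7$, use $R\le80\eps^{-3}$, and put
$z=v/\eps^7$. The result is
\[
 5\cdot10^{-8}\le80z+\sqrt z,
\]
which forces $z\ge10^{-16}$.
\end{proof}

\section{Sharpness and further questions}\label{examples-sec}

For even $n$, Bie shows that $\PP(n^2-1,n^2+1,2n^3)$ carries a
$\frac1n$-lc log Calabi--Yau boundary \cite[Section 10.2]{Bie}. Here
$R=2n^3$, and $H=\mathcal O(1)$ has $H^2=1/(2n^3(n^4-1))$. So the
exponents in Proposition~\ref{det} and Theorem~\ref{sharp} cannot be
improved.

For odd $R\ge3$, the divisor $H=\mathcal O(1)$ on $\PP(R-2,R-1,R)$ has
$H^2=1/(R(R-1)(R-2))$ and $-K\sim(3R-3)H$. Thus the exponent in
Proposition~\ref{cube} is optimal, and so is the factor three in the
bound for $m'$ in Proposition~\ref{nonvanishing}.

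Under \eqref{setting} the divisor $H-K_X$ is big. Inserting
Theorem~\ref{sharp} into \cite[Theorem 1.5]{Bie} shows that $|mH|$ and
$|K_X+mH|$ are birational once $m$ exceeds an absolute multiple of
$\eps^{-9/2}$, in every Picard number. We do not know the optimal
exponent for birationality. Nor do we know the best constant in
Theorem~\ref{sharp}; the first example shows that it is at most $1/2$.

\begin{thebibliography}{99}
\bibitem{AM} V. Alexeev and S. Mori, \emph{Bounding singular surfaces of
general type}, in: Algebra, Arithmetic and Geometry with Applications,
Springer, 2004, 143--174.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.
\bibitem{Bie} P. Bie, \emph{Sharp volume bounds in Picard number one and
polynomial bounds for log Calabi--Yau surfaces}, arXiv:2609.23763.
\bibitem{Fano} P. Bie, \emph{Sharp quadratic bounds for anticanonical
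volumes of weak Fano surfaces}, arXiv:2609.06845, version dated
October 13, 2026.
\bibitem{Blache} R. Blache, \emph{Riemann--Roch theorem for normal
surfaces and applications}, Abh. Math. Sem. Univ. Hamburg \textbf{65}
(1995), 307--340.
\bibitem{Brieskorn} E. Brieskorn, \emph{Rationale Singularit\"aten
komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.
\bibitem{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere
packings I}, Ann. of Math. \textbf{157} (2003), 689--714.
\bibitem{HK} D. Hwang and J. Keum, \emph{The maximum number of singular
points on rational homology projective planes}, J. Algebraic Geom.
\textbf{20} (2011), 495--523.
\bibitem{IMM} M. Iwai, S. Matsumura and N. M\"uller, \emph{Minimal
projective varieties satisfying Miyaoka's equality}, arXiv:2404.07568.
\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction
to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987),
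283--360.
\bibitem{Kawasaki} T. Kawasaki, \emph{The Riemann--Roch theorem for
complex V-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.
\bibitem{KMc} S. Keel and J. McKernan, \emph{Rational curves on
quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999),
no.~669.
\bibitem{Kollar} J. Koll\'ar, \emph{Singularities of the Minimal Model
Program}, Cambridge Univ. Press, 2013.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of
Algebraic Varieties}, Cambridge Univ. Press, 1998.
\bibitem{LiXu} C. Li and C. Xu, \emph{Stability of valuations and
Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.
\bibitem{LiuXu} Y. Liu and C. Xu, \emph{K-stability of cubic
threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.
\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier
Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.
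\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier
analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.
\end{thebibliography}
\end{document}
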